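\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Cabr\'e's estimate]
{A short proof of Cabr\'e's estimate for semi-stable solutions
up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e proved that, for $n\le 4$ and for an arbitrary nonlinearity $f$,
the maximum of a positive semi-stable solution of $-\Delta u=f(u)$
with zero boundary values is controlled by the integral of $|\nabla u|^4$
over a sublevel set, with a universal constant.
We give a short and self-contained proof, in which
one integration by parts on level sets and one test function
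cover the dimensions $2$, $3$, and $4$ together.
It does not invoke the Michael--Simon and Allard inequality,
the isoperimetric inequality, or the Gauss--Bonnet formula,
and it shows that the constant can be taken to be $4$.
\end{abstract}

\maketitle

\section{Introduction and results}

Given a bounded domain $\Omega\subset\R^n$ of class $C^\infty$ and a function
$f\in C^\infty(\R)$, we study the Dirichlet problem
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
-\Delta u&=&f(u)&\text{in }\Omega\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Its solutions are the critical points of the energy
$\int_\Omega \frac12|\nabla u|^2-F(u)\,dx$, where $F'=f$.
A solution $u\in C^2(\overline\Omega)$ is called \emph{semi-stable} when
\begin{equation}\label{stab}
\int_\Omega f'(u)\,\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx
\end{equation}
for all $\xi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, and hence,
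by density, for all Lipschitz $\xi$ vanishing there.
A \emph{local minimizer} is a $C^1(\overline\Omega)$ function, zero on
$\partial\Omega$, whose energy cannot be lowered by $C^1$-small perturbations
with zero boundary values. Local minimizers are smooth solutions, and
they are semi-stable because \eqref{stab} expresses that the second
variation is nonnegative.

Our purpose is to give a simpler proof of the main theorem of
Cabr\'e~\cite{C10}. There it is stated with an unspecified universal constant
in place of the number~$4$.

\begin{theorem}[Cabr\'e \cite{C10}]\label{Thm1}
Let $2\le n\le4$, and let $\Omega$ and $f$ be as above. Suppose that $u$ is a
semi-stable solution of \eqref{problem}, for instance a local minimizer,
and that $u>0$ in $\Omega$. Then, for all $t>0$,
\begin{equation}\label{main}
\|u\|_{L^\infty(\Omega)}\le t+\frac{4}{t}\,|\Omega|^{(4-n)/(2n)}
\left(\int_{\{u<t\}}|\nabla u|^4\,dx\right)^{1/2}.
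\end{equation}
\end{theorem}

The estimate was designed for a question of Brezis~\cite{B} about the problem
\begin{equation}\label{gelfand}
-\Delta u=\lambda g(u)\ \text{ and }\ u>0\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $g\in C^1([0,\infty))$ is nondecreasing, $g(0)>0$, and
$g(s)/s\to\infty$ as $s\to\infty$. Classical solutions exist for
$\lambda$ below a threshold $\lambda^*\in(0,\infty)$, and not above it.
For $0<\lambda<\lambda^*$ there is a smallest one, $u_\lambda$, and it is
semi-stable. As $\lambda\uparrow\lambda^*$, the functions $u_\lambda$ increase to
the \emph{extremal solution} $u^*\in L^1(\Omega)$; see \cite{B,D}.
Brezis asked in which dimensions $u^*$ must be bounded.
Theorem~\ref{Thm1} gives the following answer for $n\le4$.

\begin{theorem}[Cabr\'e \cite{C10}]\label{Thm2}
Let $\Omega$ and $g$ be as above. If $n=2$, or if $n\in\{3,4\}$ and $\Omega$ is
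convex, then $u^*$ is bounded.
\end{theorem}

For convex $g$ and arbitrary domains, boundedness is due to Nedev~\cite{N}
when $n\le3$, to Villegas~\cite{V} when $n=4$ (his proof uses \eqref{main}),
and to Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS} in the optimal
range $n\le9$.

Cabr\'e and Sanch\'on~\cite{CS} gave a second proof of \eqref{main} for
$n\le3$, again based on the Michael--Simon and isoperimetric inequalities.
In~\cite{C19}, Cabr\'e found a simpler route to boundedness for $n\le 4$,
through a Hardy inequality on level sets. It leads to a different
estimate, whose constant depends on the domain and on the width of a boundary
strip. Interior H\"older estimates for arbitrary $f$ are now known for $n\le5$,
by Peng, Zhang, and Zhou~\cite{PZZ}, and for $n\le9$, by Huang, Zhou, and
Zou~\cite{HZZ}. These are estimates in balls, whereas \eqref{main} holds up to
the boundary and involves $\Omega$ only through its measure.
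For $n=4$ we know of no earlier proof of \eqref{main} other than the original one.

We begin as in \cite{C10}. Following Sternberg and Zumbrun~\cite{SZ1,SZ2},
one tests \eqref{stab} with a multiple of $|\nabla u|$, here
$|\nabla u|\varphi(u)$. The outcome is an inequality in one variable,
$\int h_1\varphi^2\le\int h_2(\varphi')^2$, whose weights are integrals over the
level sets of $u$. From this point on, the proof in \cite{C10} splits into cases.
For $n=4$ it uses the Sobolev inequality of Michael--Simon~\cite{MS} and
Allard~\cite{A}, and an exponential function $\varphi$. For $n=2,3$ it uses
another $\varphi$, the Gauss--Bonnet formula or the Michael--Simon and Allard
inequality, the isoperimetric inequality, and the derivative of the distribution
function of $u$. We replace all of this by two steps, both valid for
$2\le n\le4$.

The first step, Proposition~\ref{Prop2}, compares $h_2$ with $h_1$. It is an
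inequality of Gagliardo--Nirenberg type and could be deduced from \cite{MS,A},
as is done for a related inequality in \cite{HZZ}. We prove it directly, with no
covering argument. A single integration by parts gives both a pointwise bound
for $|\nabla u|^2$ by a potential and a uniform bound for the potential of
$|\nabla u|$. Fubini's theorem combines the two. This scheme comes from an
unpublished argument of L.~Simon for two-dimensional minimal surfaces,
which Topping~\cite{T} extended to all surfaces. Our observation is that it also
works on three-dimensional level sets, where the uniform bound
is the Hardy inequality of \cite{C19,CM} (see also Carron~\cite{Ca}).

The second step is to take $\varphi'=\frac12\sqrt{h_1/h_2}$ above the level $t$.
In \cite{C10}, for $n=4$, it is $\varphi'/\varphi$ that is taken proportional to
$\sqrt{h_1/h_2}$. With our choice, one application of H\"older's inequality
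finishes the proof in all three dimensions.

Section~\ref{sec2} contains the whole proof of Theorem~\ref{Thm1}. Besides the
smoothness of $u$, it relies only on Sard's theorem, the coarea formula, and the
divergence theorem. Section~\ref{sec3}, which is not new, recalls how
Theorem~\ref{Thm2} follows.

\section{Proof of the main estimate}\label{sec2}

Let $n$ and $u$ be as in Theorem~\ref{Thm1}. Elliptic regularity gives
$u\in C^\infty(\overline\Omega)$, so $v:=|\nabla u|$ is Lipschitz and
$|\nabla v|\le|D^2u|$ a.e. On the set $\{v>0\}$ we define
$$
\nu=\frac{\nabla u}{v},\qquad H=\dv\nu,\qquad
\A=\left(|D^2u|^2-|\nabla v|^2\right)^{1/2},
$$
and we write $\nabla_T$ and $\dv_T$ for the gradient and the divergence along the
level sets of $u$. If the axes are chosen so that $\nu=e_n$ at a given point,
then $\partial_jv=u_{nj}$ at that point, and therefore
$$
\A^2=\sum_{i<n}\sum_{j\le n}u_{ij}^2,\qquad
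|\nabla_Tv|^2=\sum_{i<n}u_{in}^2,\qquad
vH=\sum_{i<n}u_{ii}.
$$
Since $\nabla_Tv$ is orthogonal to $\nu$ and $n-1\le3$, it follows that
\begin{equation}\label{alg}
|vH\nu-p\nabla_Tv|\le2\A\qquad\text{for }p=1,2.
\end{equation}

Let $M=\max_{\overline\Omega}u$. By Sard's theorem, almost every $s\in(0,M)$ is a
regular value of $u$. For such $s$, the set $\Gamma_s=\{u=s\}$ is a nonempty
smooth closed hypersurface on which $v>0$, and we put
$$
h_0(s)=\int_{\Gamma_s}\frac{dV}{v},\qquad
h_1(s)=\int_{\Gamma_s}\frac{\A^2}{v}\,dV,\qquad
h_2(s)=\int_{\Gamma_s}v^3\,dV.
$$
All three are finite, and $h_0,h_2>0$. The coarea formula gives
$\int_0^Mh_0\,ds\le|\Omega|$ and $\int_0^Mh_1\,ds\le\int_\Omega|D^2u|^2dx<\infty$.

Semi-stability enters only through the next statement. It is the inequality of
Sternberg and Zumbrun in the form used in \cite{C10}, and we include its
standard proof.

\begin{proposition}[\cite{SZ1,SZ2,C10}]\label{Prop1}
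If $\varphi$ is Lipschitz in $[0,M]$ and $\varphi(0)=0$, then
\begin{equation}\label{oned}
\int_0^Mh_1\varphi^2\,ds\le\int_0^Mh_2(\varphi')^2\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\varphi(u)$. We multiply $-\Delta u_i=f'(u)u_i$ by $u_i\eta^2$,
integrate by parts, and sum over $i$. This gives the equality in
$$
\int_\Omega|D^2u|^2\eta^2+2v\eta\,\nabla v\cdot\nabla\eta\ dx
=\int_\Omega f'(u)v^2\eta^2\,dx\le\int_\Omega|\nabla(v\eta)|^2\,dx,
$$
and the inequality is \eqref{stab} for $\xi=v\eta$. When the last square is
expanded, the mixed terms cancel. Hence
$$
\int_{\{v>0\}}\A^2\varphi(u)^2\,dx\le\int_\Omega v^2|\nabla\eta|^2\,dx
=\int_{\{v>0\}}v^4\varphi'(u)^2\,dx,
$$
which is \eqref{oned} by the coarea formula.
\end{proof}

The second statement concerns a single level set and does not use the equation.

\begin{proposition}\label{Prop2}
At every regular value $s\in(0,M)$,
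\begin{equation}\label{level}
h_2^{(n-2)/2}\le4^{n-2}\,h_1^{n-1}\,h_0^{(4-n)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_s$ and $m=n-1$. Given $y\in\Gamma$, $r>0$, and $a\in[0,m]$,
consider the Lipschitz vector field
$$
X(x)=\rho^{-a}(x-y),\qquad\text{where }\rho=\max\{|x-y|,r\}.
$$
Since $|\nabla_T\rho|\le1$, almost everywhere on $\Gamma$ we have
$$
\dv_TX=m\rho^{-a}-a\rho^{-a-1}(x-y)\cdot\nabla_T\rho\ge(m-a)\rho^{-a}\ge0,
$$
while $\dv_TX=mr^{-a}$ in $\Gamma\cap B_r(y)$. We apply the divergence theorem
$\int_\Gamma\dv_TZ\,dV=\int_\Gamma HZ\cdot\nu\,dV$ to $Z=v^pX$, with $p=1$ or $2$.
By \eqref{alg},
\begin{equation}\label{parts}
\int_\Gamma v^p\dv_TX\,dV
=\int_\Gamma v^{p-1}(vH\nu-p\nabla_Tv)\cdot X\,dV
\le2\int_\Gamma\frac{v^{p-1}\A}{|x-y|^{a-1}}\,dV.
\end{equation}

Take first $p=2$ and $a=m$. The left side of \eqref{parts} is at least
$mr^{-m}\int_{\Gamma\cap B_r(y)}v^2\,dV$. As $r\downarrow0$ this tends to
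$|S^{m-1}|\,v(y)^2$, and $|S^{m-1}|\in\{2,2\pi,4\pi\}$. Thus
\begin{equation}\label{point}
v(y)^2\le\int_\Gamma\frac{v\A}{|x-y|^{m-1}}\,dV.
\end{equation}

Take next $p=1$ and $a=m-1$, and let $r\downarrow0$ again. By \eqref{parts} and
Cauchy--Schwarz,
$$
N(y):=\int_\Gamma\frac{v}{|x-y|^{m-1}}\,dV
\le2h_1^{1/2}\left(\int_\Gamma\frac{v}{|x-y|^{2m-4}}\,dV\right)^{1/2}.
$$
Here $N(y)$ is finite, since $\Gamma$ has dimension $m$. The last integral equals
$N(y)$ if $n=4$, and it equals $L:=\int_\Gamma v\,dV$ if $n=3$. If $n=2$, then
$N(y)=L$ by definition. So in every case
\begin{equation}\label{pot}
N(y)^2\le(4h_1)^{n-2}L^{4-n}.
\end{equation}

Now multiply \eqref{point} by $v(y)$ and integrate over $y\in\Gamma$.
Fubini's theorem and Cauchy--Schwarz give
$$
h_2\le\int_\Gamma v\A N\,dV\le(h_1h_2)^{1/2}\sup_\Gamma N.
$$
With \eqref{pot}, this yields $h_2\le4^{n-2}h_1^{n-1}L^{4-n}$.
Since $L^2\le h_0h_2$, we obtain \eqref{level}.
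\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We may assume that $t<M$. Set
$$
B=\frac1{t^2}\int_{\{u<t\}}v^4\,dx=\frac1{t^2}\int_0^th_2\,ds
\qquad\text{and}\qquad w=\frac12\sqrt{h_1/h_2}.
$$
For $k\ge1$, let $E_k$ be the set of regular values $s\in(t,M)$ with $w(s)\le k$.
The function
$$
\varphi(s)=\min\{s/t,1\}+\int_{E_k\cap(0,s)}w\,d\tau
$$
is Lipschitz, vanishes at $0$, and satisfies $\varphi\ge1$ in $[t,M]$.
Since $h_2w^2=h_1/4$, inequality \eqref{oned} gives
$$
\int_{E_k}h_1\varphi^2\,ds\le B+\frac14\int_{E_k}h_1\,ds
\le B+\frac14\int_{E_k}h_1\varphi^2\,ds.
$$
These integrals are finite, so the last one can be absorbed. We therefore have
the three bounds
\begin{equation}\label{three}
\int_{E_k}h_1\varphi^2\,ds\le\frac43B,\qquad
\int_{E_k}\frac{w}{\varphi^2}\,ds=\int_t^M\frac{\varphi'}{\varphi^2}\,ds\le1,\qquad
\int_{E_k}h_0\,ds\le|\Omega|.
\end{equation}

In terms of $w$, inequality \eqref{level} reads
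$1\le h_1^{n/2}(8w)^{n-2}h_0^{(4-n)/2}$. We multiply its right side by
$\varphi^{4-n}\ge1$ and take $n$-th roots, to get
$$
1\le\left(h_1\varphi^2\right)^{\frac12}
\left(\frac{8w}{\varphi^2}\right)^{\frac{n-2}{n}}h_0^{\frac{4-n}{2n}}
\qquad\text{in }E_k.
$$
The three exponents are nonnegative and their sum is $1$. Integrating over $E_k$
and using H\"older's inequality and \eqref{three}, we find
$$
|E_k|\le\left(\tfrac43B\right)^{\frac12}8^{\frac{n-2}{n}}\,|\Omega|^{\frac{4-n}{2n}}
\le4B^{\frac12}|\Omega|^{\frac{4-n}{2n}}.
$$
Finally, $|E_k|\to M-t$ as $k\to\infty$, and \eqref{main} follows.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec3}

As in \cite{C10}, we combine \eqref{main} with a classical consequence of the
moving planes method. Let
$\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$.

\begin{proposition}[\cite{GNN,FLN,CL}]\label{Prop3}
Let $f$ be locally Lipschitz. Suppose that $\Omega$ is convex, or that $n=2$ and
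$f\ge0$. There are constants $\delta>0$ and $C$, depending only on $\Omega$, such
that $\|u\|_{L^\infty(\Omega_\delta)}\le C\|u\|_{L^1(\Omega)}$ for all positive
classical solutions $u$ of \eqref{problem}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We first check, as in \cite{V}, that $u_\lambda$ satisfies \eqref{main} although
$g$ is only $C^1$. Extend $g$ by the constant $g(0)$ to the negative axis and
convolve it with a mollifier supported in $(0,1/k)$. The resulting functions $g_k$
are smooth and nondecreasing, satisfy $g(0)\le g_k\le g$, and converge to $g$
locally uniformly. Since $u_\lambda$ is a supersolution of \eqref{gelfand} with
$g_k$ in place of $g$, that problem has a smallest solution
$u_{\lambda,k}\le u_\lambda$, which is semi-stable (see \cite{D}). By elliptic
estimates, a subsequence converges in $C^1(\overline\Omega)$ to a solution of
\eqref{gelfand} lying below $u_\lambda$, hence to $u_\lambda$ itself. As
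$\nabla u_\lambda=0$ a.e.\ in $\{u_\lambda=t\}$, estimate \eqref{main} passes to
the limit.

Now let $\lambda^*/2\le\lambda<\lambda^*$. Since $0<u_\lambda\le u^*\in L^1(\Omega)$,
Proposition~\ref{Prop3} bounds $u_\lambda$, and hence $\Delta u_\lambda$, in
$\Omega_\delta$ uniformly in $\lambda$. Local estimates for the Poisson equation
then bound $|\nabla u_\lambda|$ uniformly in $\Omega_{\delta/2}$. Choose $t>0$ such
that $u_{\lambda^*/2}\ge t$ on the compact set $\Omega\setminus\Omega_{\delta/2}$.
Because $u_\lambda\ge u_{\lambda^*/2}$, we have
$\{u_\lambda<t\}\subset\Omega_{\delta/2}$. Thus \eqref{main} bounds
$\|u_\lambda\|_{L^\infty(\Omega)}$ independently of $\lambda$, and so $u^*$ is
bounded.
\end{proof}

\end{document}
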